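\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\vac}{{\mathbf 1}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\fa}{{\mathfrak a}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\Large Lifts of automorphisms of vertex operator algebras\\
from fixed-point subalgebras}
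\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a simple vertex operator algebra and $G$ a group of automorphisms
of $V$. Suppose that $G$ is reductive, or that $V$ is self-dual of CFT type
and $G$ is arbitrary. We prove that a simple extension of $V^G$ which is
isomorphic to $V$ as a $V^G$-module is isomorphic to $V$ as an extension.
Hence an automorphism of $V^G$ lifts to $V$ exactly when it fixes the
isomorphism class of the module $V$. We assume no rationality, cofiniteness,
fusion rule or tensor category. For reductive $G$ we also prove that the
irreducible $V^G$-modules in $V$ always have the fusion rules of $G$.
Finally, we show that the lifting criterion is false for arbitrary pairs
$(V,G)$.
\end{abstract}

\section*{Introduction}
One way to find automorphisms of a vertex operator algebra (VOA) is to lift
them from a subVOA. Let $V=\oplus_{\alpha\in A}V(\alpha)$ be a simple VOA
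graded by a finite abelian group $A$, and assume the fusion rules
$V(\alpha)\times V(\beta)=V(\alpha+\beta)$. Building on a uniqueness result of
Dong and Mason \cite[Proposition 5.3]{DM2}, Shimakura \cite[Theorem 2.1]{Sh2}
proved that an automorphism of $V(0)$ which matches the irreducible
constituents of two such extensions lifts to an isomorphism between them (see
also \cite[Theorem 3.3]{Sh1}). He deduced exact sequences for the normalizer
and the centralizer of the dual group $A^*$ in $\Aut(V)$, and applied them to
$2$-local subgroups of the Monster. Since $V(0)$ is the fixed-point subVOA of
$A^*$, it is natural to ask whether the following holds for a simple VOA $V$
and any subgroup $G$ of $\Aut(V)$.
\begin{enumerate}
\item[(L)] An automorphism $g$ of $V^G$ lifts to $V$ if and only if
$V\circ g\cong V$ as $V^G$-modules.
\end{enumerate}

The known results in this direction need information on the representation
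theory of $V^G$. For compact $G$, McRae \cite{McR} showed that the irreducible
$V^G$-modules in $V$ lie in a vertex tensor category if and only if their
fusion rules are those of $G$. In general only a lower bound for these fusion
rules was available \cite{Ta,McR}. Under the tensor category hypothesis, Carpi
and Codogni \cite[Section 13]{CC} proved that the $V^G$-module $V$ determines
the VOA $V$ when $G$ is finite or abelian. They also treated compact $G$ within
the class of strongly local unitary VOAs. Under a hypothesis of the same kind,
Carpi, Gaudio and Giorgetti \cite{CGG} classified the simple extensions
attached to a reductive group. See also \cite[Appendix C]{GR} for automorphisms
of fixed-point subVOAs. By recent work of Riesen \cite{Ri}, the hypothesis
holds when $G$ is finite and $V$ is $C_2$-cofinite of CFT type.

In this article we remove all such hypotheses. We prove (L), and the
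corresponding statement on isomorphisms between two extensions, in each of the
following cases (Theorem \ref{Tmain} and Corollary \ref{CL}):
\begin{enumerate}
\item[(a)] $V$ is any simple VOA and $G$ acts completely reducibly, for
example $G$ is finite, compact or reductive;
\item[(b)] $V$ is simple and self-dual of CFT type, and $G$ is any group.
\end{enumerate}
In case (b), $V^G$ need not be simple and $V$ need not be a completely
reducible $V^G$-module. For reductive $G$ we show that McRae's condition on the
fusion rules is always satisfied (Corollary \ref{Cfus}). In particular the
fusion rule assumption in Shimakura's theorem is redundant. We then generalize
his two exact sequences (Theorem \ref{Tred}). Case (b) also confirms, at the
level of VOA isomorphisms, a conjecture of Carpi and Codogni (Remark
\ref{RCC}).

Some restriction on $(V,G)$ is necessary. We construct a simple VOA of CFT
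type with an action of a connected solvable algebraic group for which (L) fails
(Theorem \ref{Tcount}). This VOA is not finitely generated, and we do not know
whether a finitely generated example exists.

\medskip

The proof runs as follows. In both cases, the dual of each weight space of $V$
embeds in a sum of copies of $V$ as a $G$-module. This supplies many
$G$-invariant tensors. The product of vertex operators attached to an invariant
tensor is a formal series of vertex operators of $V^G$, so it can be inserted
next to any intertwining operator of $V^G$. A degree estimate shows that the
resulting series is a rational function. By simplicity, the same is then true
for arbitrary vertex operators of $V$, and this forces the intertwining
operator to come from $V$ (Theorem \ref{Tint}). Applied to a second extension
$S$ of $V^G$, this gives a homomorphism from $S$ to $V\otimes\mathcal B$ for a
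commutative algebra $\mathcal B$. A character of $\mathcal B$ yields the
required map $S\to V$.

Two of these steps have well-known models. Defining an action by re-expanding
rational functions is the idea behind Li's regular representations \cite{Li2}.
The last step imitates the proof that fiber functors over an algebraically
closed field are unique \cite{De}; the analogue for operator algebras is the
uniqueness theorem of Doplicher and Roberts \cite{DR}. Products attached to
invariant tensors are also used in \cite{Ri}, for a different purpose.

\medskip

Section 1 collects the facts on modules and group actions that we need.
Section 2 determines the intertwining operators. Section 3 contains the lifting
theorem and its form for reductive groups, and Section 4 contains the
counterexample.

\medskip

The ground field is $\C$. A VOA $V=\oplus_{m\in\Z}V_m$ has finite-dimensional
weight spaces, which vanish for $m\ll0$, and we put
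$V_{\le\ell}=\oplus_{m\le\ell}V_m$. It is of {\it CFT type} if
$V_{\le0}=\C\vac$. Homomorphisms of VOAs preserve the Virasoro element, and a
subVOA is {\it full} if it contains this element. For a homomorphism $g$ and a
module $M$ of its target, $M\circ g$ is the module with vertex operators
$Y_M(gu,z)$.

\section{Preliminaries}
We fix notation and prove four elementary lemmas. General references are
\cite{FHL,FLM,LL}.

\subsection{Modules and intertwining operators}
By a {\it module} we mean a weak module $M=\oplus_{h\in\C}M_h$, where $M_h$ is
the generalized $h$-eigenspace of $L(0)$, such that $\dim M_h<\infty$ and
$M_{h-m}=0$ for all large integers $m$. We write $M'$ for the contragredient
module and $\overline M=\prod_hM_h=(M')^*$. For $p\in M'$, the composite of $p$
with a mode $v_k$ is denoted by $pv_k\in M'$.

Let $\cR_r$ be the ring of rational functions in $y_1,\dots,y_r$ with poles
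only along $y_i=0$, $y_i=1$ and $y_i=y_j$. The {\it expansion at $\infty$} of
such a function is its Laurent series on $|y_1|>\dots>|y_r|>1$. Its
{\it expansion at $1$} is its Laurent series on $1>|y_1-1|>\dots>|y_r-1|>0$.

For modules $X,N,P$ of a VOA $U$, let $I_U\binom{P}{X\ N}$ be the space of
(possibly logarithmic) intertwining operators. It is isomorphic to
$I_U\binom{N'}{X\ P'}$, and an element $\cY$ is determined by the vectors
$\cY(a,1)n\in\overline P$ (see \cite{FHL,HLZ}). Let $u\in U$ and $p\in P'$. By
the Jacobi identity, the series
\begin{equation}\label{Erat}
\begin{gathered}
\langle p,Y(u,y)\cY(a,1)n\rangle,\qquad
\langle p,\cY(Y(u,y-1)a,1)n\rangle,\\
\langle p,\cY(a,1)Y(u,y)n\rangle
\end{gathered}
\end{equation}
are the expansions at $\infty$, $1$ and $0$ of one element of $\cR_1$, and
\begin{equation}\label{Ecom}
u_k\cY(a,1)n-\cY(a,1)u_kn=\sum_{j\ge0}\binom kj\cY(u_ja,1)n.
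\end{equation}

Now let $V$ be a VOA and $P$ a $V$-module. For $t=v^1\otimes\dots\otimes v^r$
put $Y(t;y_1,\dots,y_r)=Y(v^1,y_1)\cdots Y(v^r,y_r)$, and extend this linearly
to $V^{\otimes r}$. For $K$ large, depending only on $t$, set
\begin{equation}\label{ETheta}
\Theta(y_1,\dots,y_r)=\prod_{i<j}(y_i-y_j)^K\,Y(t;y_1,\dots,y_r).
\end{equation}
By locality, any factor in this product can be moved to either end. Hence for
$q\in P$ the powers of $y_i$ in $\Theta q$ are bounded below, with a bound
independent of $K$. Likewise, for $p\in P'$ the powers of $y_i$ in
$\langle p,\Theta q\rangle$ are bounded above, with a bound independent of $q$.
Moreover $\Theta(h_1,\dots,h_r)\vac\in V[[h_1,\dots,h_r]]$, and associativity
gives
\begin{equation}\label{Eass}
\Theta(y+h_1,\dots,y+h_r)=Y\bigl(\Theta(h_1,\dots,h_r)\vac,\,y\bigr),
\end{equation}
where the left side is expanded in nonnegative powers of the $h_i$.

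The next lemma is essentially \cite[Lemma 3.1]{DM1}.

\begin{lem}\label{Linj}
Let $V$ be simple and let $P$ be a $V$-module. Then the linear map
$V\otimes P\to P((z))$, $v\otimes q\mapsto Y(v,z)q$, is injective.
\end{lem}
\begin{proof}
Suppose that $\sum_{i=1}^dY(v^i,z)q_i=0$ with $v^1,\dots,v^d$ linearly
independent. Applying (\ref{Eass}) to the tensors $v\otimes v^i$, we get
$\sum_iY(v_kv^i,z)q_i=0$ for all $v\in V$ and $k\in\Z$. So the same relation
holds for every tuple in the submodule of $V^{\oplus d}$ generated by
$(v^1,\dots,v^d)$. This submodule is $V^{\oplus d}$ by the density theorem.
Taking a tuple with one entry $\vac$ and the others $0$, we get $q_i=0$.
\end{proof}

\subsection{Balanced $G$-modules}
Until the end of Section 3, $V$ is a simple VOA, $G$ is a subgroup of
$\Aut(V)$, and $U=V^G$. We say that a finite-dimensional $G$-module $W$
{\it occurs} if it embeds in $V^{\oplus k}$ for some $k$. Equivalently, the
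$G$-homomorphisms $W\to V$ have no common kernel. We call $W$ {\it balanced} if
both $W$ and $W^*$ occur. Our results are proved under the following condition.
\begin{enumerate}
\item[(D)] The $G$-module $V_m$ is balanced for every $m\in\Z$.
\end{enumerate}

\begin{lem}\label{LD}
Condition {\rm (D)} holds in each of the following cases:
\begin{enumerate}
\item[\rm (a)] $V$ is a completely reducible $G$-module;
\item[\rm (b)] $V\cong V'$ as $V$-modules and $V_0=\C\vac$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) There is a $G$-invariant linear form $\lambda$ on $V$ with
$\lambda(\vac)=1$. Let $W\subset V_m$ be an irreducible $G$-submodule. Since
$V$ is simple, it is spanned by the vectors $v_kw$ with $v\in V$, $k\in\Z$,
$w\in W$ \cite[Proposition 4.5.6]{LL}. So for some $j$ and $k$ the invariant
pairing $(v,w)\mapsto\lambda(v_kw)$ on $V_j\times W$ is nonzero. Thus $W^*$ is
a quotient of $V_j$, and hence a submodule of $V_j$.

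(b) There is a nondegenerate invariant bilinear form on $V$, unique up to a
scalar, and distinct weight spaces are orthogonal \cite{Li1}. As
$(\vac,\vac)\ne0$, the form is $G$-invariant. Hence $V_m^*\cong V_m$.
\end{proof}

The determinant argument below is familiar from the theory of observable
subgroups \cite{BHM}.

\begin{lem}\label{Lbal}
\begin{enumerate}
\item[\rm (1)] Submodules, direct sums and tensor products of modules which
occur also occur.
\item[\rm (2)] Let $\varphi:E\to E_1$ be a $G$-homomorphism. If $E$ is balanced
and $E_1$ occurs, then $\ker\varphi$ is balanced.
\end{enumerate}
\end{lem}
\begin{proof}
Only tensor products need comment in (1). By Lemma \ref{Linj}, the
$G$-homomorphisms $V\otimes V\to V$, $v\otimes v'\mapsto v_kv'$, have no common
kernel, and the claim follows.

For (2), put $R=\ker\varphi$ and $d=\dim R$. We may assume that $d>0$. Then $R$
occurs, and
\[
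R^*\cong{\textstyle\bigwedge}^{d-1}R\otimes\det(E^*)\otimes\det\varphi(E).
\]
Exterior powers embed in tensor powers, so $R^*$ occurs by (1).
\end{proof}

Let $R$ be a $G$-module with basis $e_1,\dots,e_d$. We call
$(c_1,\dots,c_d)\in V^{\oplus d}$ a {\it partner} of this basis if the
$c_\alpha$ lie in one weight space and $\sum_\alpha c_\alpha\otimes e_\alpha$
is $G$-invariant.

\begin{lem}\label{Lspan}
Let $R$ be balanced and let $P$ be a $V$-module. Then $(P')^{\oplus d}$ is
spanned by the tuples $(p(c_1)_m,\dots,p(c_d)_m)$, where $p\in P'$, $m\in\Z$
and $(c_1,\dots,c_d)$ is a partner of $e_1,\dots,e_d$.
\end{lem}
\begin{proof}
The span is a graded subspace. If it is proper, it is annihilated by some
nonzero $(q_1,\dots,q_d)\in P^{\oplus d}$. Then
$\sum_\alpha Y(c_\alpha,z)q_\alpha=0$ for every partner, and so
$\sum_\alpha c_\alpha\otimes q_\alpha=0$ by Lemma \ref{Linj}. Partners are the
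images of the dual basis $e_1^*,\dots,e_d^*$ under $G$-homomorphisms from $R^*$
to weight spaces of $V$, and these maps have no common kernel. Hence
$\sum_\alpha e_\alpha^*\otimes q_\alpha=0$, a contradiction.
\end{proof}

\section{Intertwining operators for a fixed-point subVOA}
In this section we assume (D). For a finite-dimensional $G$-module $W$, put
\[
X_W=\Hom_G(W,V)\subset\Hom(W,V)=W^*\otimes V.
\]
This is a $U$-submodule of the $V$-module $W^*\otimes V$.

\begin{thm}\label{Tint}
Let $W$ be a balanced $G$-module with basis $w_1,\dots,w_b$. Let $P$ be a
$V$-module and $N$ a $U$-module. For every $\cY\in I_U\binom{P}{X_W\ N}$ there
are unique $f_1,\dots,f_b\in\Hom_U(N,P)$ such that
\[
\cY(a,z)n=\sum_{i=1}^bY(a(w_i),z)f_i(n)\qquad(a\in X_W,\ n\in N).
\]
Thus $I_U\binom{P}{X_W\ N}\cong W\otimes\Hom_U(N,P)$.
\end{thm}

We prepare three lemmas. In them we fix $\cY$ and $n\in N$, and write
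$I(a)=\cY(a,1)n\in\overline P$ for $a\in X_W$. If $t\in V^{\otimes r}$ is
$G$-invariant, then the coefficients of $Y(t;x_1,\dots,x_r)a$ lie in $X_W$, so
$I$ can be applied to them.

\begin{lem}\label{Linv}
Let $t\in(V^{\otimes r})^G$, $a\in X_W$ and $p\in P'$. Then
\[
\langle p,Y(t;y_1,\dots,y_r)I(a)\rangle\quad\text{and}\quad
\langle p,I(Y(t;y_1-1,\dots,y_r-1)a)\rangle
\]
are the expansions at $\infty$ and at $1$ of one element of $\cR_r$.
\end{lem}
\begin{proof}
We may assume that $t$ and $n$ are homogeneous. Take $\Theta$ as in
(\ref{ETheta}), and write $\Theta(h_1,\dots,h_r)\vac=\sum_\mu u^\mu h^\mu$ in
multi-index notation. Since $t$ is invariant, $u^\mu\in U$. The weight of
$u^\mu$ is $|\mu|$ plus a constant. Taking $K$ large, set
\begin{align*}
A(y_1,\dots,y_r)&=\prod_i(y_i-1)^K\,\langle p,\Theta(y_1,\dots,y_r)I(a)\rangle,\\
B(x_1,\dots,x_r)&=\prod_ix_i^K\,\langle p,I(\Theta(x_1,\dots,x_r)a)\rangle.
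\end{align*}
The powers of each variable in $A$ are bounded above, and
$B\in\C[[x_1,\dots,x_r]]$. It suffices to show that $A$ is a Laurent polynomial
whose Taylor series at $(1,\dots,1)$ is $B$.

Let $R_\mu(y)\in\cR_1$ be the function attached to $u^\mu$ by (\ref{Erat}), and
define $S_\mu\in\cR_1$ by
\[
\sum_\mu S_\mu(y)h^\mu=\prod_i(y+h_i-1)^K\sum_\mu R_\mu(y)h^\mu.
\]
By (\ref{Eass}), the expansion of this series at $y=\infty$ is
$A(y+h_1,\dots,y+h_r)$, and its expansion at $y=1$ is
$B(y-1+h_1,\dots,y-1+h_r)$. The latter has no negative powers of $y-1$. So each
$S_\mu$ is a Laurent polynomial, and
\begin{equation}\label{EAB}
\begin{gathered}
A(y+h_1,\dots,y+h_r)=\sum_\mu S_\mu(y)h^\mu,\\
B(h_1,\dots,h_r)=\sum_\mu S_\mu(1)h^\mu.
\end{gathered}
\end{equation}

By the lower bound on the weights of $N$, there is a constant $c$ such that
$u^\mu_kn=0$ whenever $k\ge|\mu|+c$. Hence $R_\mu$, and therefore $S_\mu$, has
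a pole of order at most $|\mu|+c$ at $y=0$.

Let $A_e$ be the part of $A$ of total degree $e$. Since the powers of each
variable are bounded above, $A_e$ is a Laurent polynomial, and $A_e=0$ for
large $e$. By homogeneity,
\[
A_e(y+h_1,\dots,y+h_r)=\sum_\mu\gamma_{e,\mu}\,y^{e-|\mu|}h^\mu
\]
for some $\gamma_{e,\mu}\in\C$. By (\ref{EAB}),
$S_\mu=\sum_e\gamma_{e,\mu}y^{e-|\mu|}$. The bound on the pole of $S_\mu$ gives
$\gamma_{e,\mu}=0$ for $e<-c$ and all $\mu$. Thus $A_e=0$ for $e<-c$, and $A$
is a Laurent polynomial. Setting $y=1$ in (\ref{EAB}) completes the proof.
\end{proof}

\begin{lem}\label{Lall}
For all $\tau\in V^{\otimes r}$, $a\in X_W$ and $p\in P'$, the series
$\langle p,Y(\tau;y_1,\dots,y_r)I(a)\rangle$ is the expansion at $\infty$ of a
function $\Phi_p(\tau,a)\in\cR_r$.
\end{lem}
\begin{proof}
Choose $\ell$ with $\tau\in R=V_{\le\ell}^{\otimes r}$. By (D) and Lemma
\ref{Lbal}, $R$ is balanced. Let $(e_\alpha)$ be a basis of $R$ and
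$(c_\alpha)$ a partner. Apply Lemma \ref{Linv} to
$\sum_\alpha c_\alpha\otimes e_\alpha$, with variables $y_0,y_1,\dots,y_r$, and
take the coefficient of $y_0^{-m-1}$ in the expansion at $\infty$. This shows
that
\[
\sum_\alpha\langle p(c_\alpha)_m,Y(e_\alpha;y_1,\dots,y_r)I(a)\rangle
\]
is the expansion of an element of $\cR_r$. By Lemma \ref{Lspan}, the same holds
for each series $\langle p,Y(e_\alpha;y_1,\dots,y_r)I(a)\rangle$.
\end{proof}

\begin{lem}\label{Lext}
The map $I$ extends to a linear map $F:W^*\otimes V\to\overline P$ with the
following property. For $x\in W^*\otimes V$, $v\in V$ and $p\in P'$, the series
\[
\langle p,Y(v,y)F(x)\rangle\quad\text{and}\quad\langle p,F(Y(v,y-1)x)\rangle
\]
are the expansions at $\infty$ and at $1$ of one element of $\cR_1$.
\end{lem}
\begin{proof}
Let $\bk=(k_1,\dots,k_r)\in\Z^r$. For $\tau\in V^{\otimes r}$, let $\tau_\bk$
be the coefficient of $\prod_ix_i^{-k_i-1}$ in $Y(\tau;x_1,\dots,x_r)$. For
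$\Phi\in\cR_r$, let $\Res_\bk\Phi$ be the coefficient of
$\prod_i(y_i-1)^{-k_i-1}$ in its expansion at $1$. We allow $r=0$.

We also apply $\Res_\bk$ to elements of $\cR_{r+1}$ with variables
$y_0,\dots,y_r$, treating $y_0$ as a parameter. The result lies in $\cR_1$.
Since $\Res_\bk$ is an integral over small circles around $1$, it commutes with
expansion in $y_0^{-1}$. Therefore $\Res_\bk\Phi_p(v\otimes\tau,a)$ has the
expansions
\begin{align}
&\sum_m\Res_\bk\Phi_{pv_m}(\tau,a)\,y_0^{-m-1}&&\text{at }\infty,\label{Einf}\\
&\sum_m\Res_{(m,\bk)}\Phi_p(v\otimes\tau,a)\,(y_0-1)^{-m-1}&&\text{at }1.
\label{Eone}
\end{align}

The $V$-submodule of $W^*\otimes V$ generated by $X_W$ has the form
$Z\otimes V$ with $Z\subset W^*$, because $V$ is simple. Since $W$ occurs,
$Z=W^*$. So the vectors $\tau_\bk a$ with $a\in X_W$ span $W^*\otimes V$. We
define $F$ by
\[
\langle p,F(\tau_\bk a)\rangle=\Res_\bk\Phi_p(\tau,a).
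\]
If this is well defined, then $F$ extends $I$ (take $r=0$), and the required
property follows from (\ref{Einf}) and (\ref{Eone}).

Suppose then that $\sum_l(\tau^l)_{\bk^l}a_l=0$, where the sum is finite,
$\tau^l\in V_{\le\ell}^{\otimes r_l}$ and $a_l\in X_W$. Consider the map
\[
\bigoplus_lV_{\le\ell}^{\otimes r_l}\to W^*\otimes V,\qquad
(\sigma^l)_l\mapsto\sum_l(\sigma^l)_{\bk^l}a_l.
\]
It is a $G$-homomorphism, since the $a_l$ are invariant. Its source is
balanced, and its image occurs. By Lemma \ref{Lbal} its kernel $R$ is balanced.
Let $e_\alpha=(e_\alpha^l)_l$ run over a basis of $R$, and put
\[
\xi_\alpha(p)=\sum_l\Res_{\bk^l}\Phi_p(e_\alpha^l,a_l).
\]
As $(\tau^l)_l\in R$, it suffices to prove that every $\xi_\alpha$ is zero.

Let $(c_\alpha)$ be a partner of $(e_\alpha)$. Each tensor
$t^l=\sum_\alpha c_\alpha\otimes e_\alpha^l$ is invariant. By Lemma \ref{Linv},
the function $\Psi(y_0)=\sum_l\Res_{\bk^l}\Phi_p(t^l,a_l)$ has the expansion
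\[
\Bigl\langle p,\ I\Bigl(\sum_\alpha Y(c_\alpha,y_0-1)
\sum_l(e_\alpha^l)_{\bk^l}a_l\Bigr)\Bigr\rangle=0
\]
at $1$. Hence $\Psi=0$. By (\ref{Einf}) we get
$\sum_\alpha\xi_\alpha(p(c_\alpha)_m)=0$ for all $p$ and $m$. Now Lemma
\ref{Lspan} gives $\xi_\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tint}]
Call $\zeta\in\overline P$ {\it tame} if $\langle p,Y(v,y)\zeta\rangle$ is a
Laurent polynomial for all $p\in P'$ and $v\in V$. Then
$Y(v,1)\zeta\in\overline P$ is defined. Elements of $P$ are tame. By the
commutator formula, the tame vectors are stable under all modes, and
\begin{equation}\label{Etame}
u_kY(v,1)\zeta-Y(v,1)u_k\zeta=\sum_{j\ge0}\binom kjY(u_jv,1)\zeta.
\end{equation}

We first prove a uniqueness statement. Let $\zeta_1,\dots,\zeta_b$ be tame, and
suppose that $\sum_iY(a(w_i),1)\zeta_i=0$ for all $a\in X_W$. Replacing $a$ by
$L(-1)^ja$, we see that the Laurent polynomials
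$\sum_i\langle p,Y(a(w_i),y)\zeta_i\rangle$ vanish at $y=1$ with all their
derivatives. So they are zero. Taking $a$ homogeneous and applying Lemma
\ref{Linj} to the homogeneous components of the $\zeta_i$, we get
$\sum_ia(w_i)\otimes\zeta_i=0$. Since $W$ occurs, all $\zeta_i$ are zero.

Now fix $n\in N$, take $F$ from Lemma \ref{Lext}, and put
$f_i(n)=F(w_i^*\otimes\vac)$. The series $Y(v,y-1)(w_i^*\otimes\vac)$ has no
negative powers of $y-1$, and its constant term is $w_i^*\otimes v$. Hence
$f_i(n)$ is tame and $Y(v,1)f_i(n)=F(w_i^*\otimes v)$. Writing
$a=\sum_iw_i^*\otimes a(w_i)$, we obtain
\begin{equation}\label{Eatone}
\cY(a,1)n=\sum_iY(a(w_i),1)f_i(n).
\end{equation}
By uniqueness, $f_i(n)$ is linear in $n$. For $u\in U$, formulas (\ref{Ecom}),
(\ref{Etame}) and (\ref{Eatone}) give
\[
\sum_iY(a(w_i),1)\bigl(u_kf_i(n)-f_i(u_kn)\bigr)=0,
\]
so $f_i$ commutes with $u_k$. In particular $f_i$ commutes with $L(0)$, and
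therefore takes values in $P$. The two sides of the formula in the theorem are
now intertwining operators which agree at $z=1$, so they are equal. The
uniqueness of the $f_i$ was shown above.
\end{proof}

We say that $G$ is {\it reductive} if it is a complex reductive algebraic
group, possibly disconnected, acting rationally on each $V_m$. A compact Lie
group acting continuously has the same fixed points and the same isotypic
components as its complexification, so it is covered by this case. Let $W_\chi$
run over the irreducible rational $G$-modules, and put $V(\chi)=X_{W_\chi}$. By
\cite[Theorem 2.4]{DLM}, applied to a maximal compact subgroup,
\begin{equation}\label{ESW}
V\cong\bigoplus_\chi W_\chi\otimes V(\chi),
\end{equation}
and the $V(\chi)$ are nonzero, irreducible and pairwise non-isomorphic
$U$-modules. In particular every finite-dimensional rational $G$-module is
balanced.

\begin{cor}\label{Cfus}
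Let $V$ be a simple VOA and let $G$ be reductive. For every $V^G$-module $M$,
\[
I_U\binom{M}{V(\chi)\ V(\psi)}\cong\Hom_U(X_{W_\chi\otimes W_\psi},M).
\]
Hence
$V(\chi)\times V(\psi)=\sum_\rho\dim\Hom_G(W_\chi\otimes W_\psi,W_\rho)\,V(\rho)$.
\end{cor}
\begin{proof}
Theorem \ref{Tint} with $P=V'$ and $N=M'$ gives an isomorphism
\[
W_\chi\otimes\Hom_U(M',V')\to I_U\binom{V'}{V(\chi)\ M'}.
\]
It is $G$-equivariant, where $G$ acts on $W_\chi$ and on $V'$. Tensor with
$W_\psi$ and take invariants. Since $(W\otimes V')^G=X_W'$ for every rational
$W$, we get
\[
\Hom_U(M',X_{W_\chi\otimes W_\psi}')\cong I_U\binom{V(\psi)'}{V(\chi)\ M'}.
\]
Passing to contragredient modules gives the assertion.
\end{proof}

\begin{rem}
Corollary \ref{Cfus} is the hypothesis under which McRae \cite{McR} proves that
the finite direct sums of the $V(\chi)$ form a vertex tensor category, braided
equivalent to the representation category of $G$. So that conclusion holds for
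every simple VOA. We do not use it below.
\end{rem}

\section{Isomorphisms between extensions of a fixed-point subVOA}
We now apply Theorem \ref{Tint} to the vertex operators of a second extension
of $U$.

\subsection{The lifting theorem}

\begin{pro}\label{Phom}
Assume {\rm (D)}. Let $S$ be a VOA containing $U$ as a full subVOA. Suppose
that $\Hom_U(S,V)\ne0$, and that $S$ is spanned by the images of $U$-module
homomorphisms $X_W\to S$ with $W$ balanced. Then there is a homomorphism of
VOAs $S\to V$ which is the identity on $U$.
\end{pro}
\begin{proof}
Put $\mathcal H=\Hom_U(S,V)$, and fix a basis $(v^\beta)$ of $V$. Let
$f\in\mathcal H$ and let $\iota:X_W\to S$ be a $U$-module homomorphism. Then
$(a,s')\mapsto f(Y_S(\iota(a),z)s')$ is an intertwining operator of type
$\binom{V}{X_W\ S}$. By Theorem \ref{Tint} and the spanning hypothesis, for
each $s\in S$ we can write
\begin{equation}\label{Erho}
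f\circ Y_S(s,z)=\sum_\beta Y(v^\beta,z)\circ\bigl(\rho_\beta(s)f\bigr),
\qquad\rho_\beta(s)f\in\mathcal H,
\end{equation}
where $\beta$ runs over a finite set independent of $f$. By Lemma \ref{Linj}
this expression is unique. So $\rho_\beta(s)$ is an element of
$\End(\mathcal H)$ depending linearly on $s$. Put
$\rho(s)=\sum_\beta v^\beta\otimes\rho_\beta(s)$. Then $\rho(u)=u\otimes1$ for
$u\in U$.

Applying (\ref{Erho}) twice gives
\begin{equation}\label{Etwice}
f\circ Y_S(s,z)Y_S(s',z')=\sum_{\beta,\gamma}Y(v^\beta,z)Y(v^\gamma,z')\circ
\bigl(\rho_\gamma(s')\rho_\beta(s)f\bigr).
\end{equation}
Compare this with the same formula in the opposite order. By locality in $S$
and in $V$, for large $K$ we have
\[
(z-z')^K\sum_{\beta,\gamma}Y(v^\beta,z)Y(v^\gamma,z')\circ
\bigl([\rho_\gamma(s'),\rho_\beta(s)]f\bigr)=0.
\]
Multiplication by $z-z'$ is injective on $V((z))((z'))$, so the factor
$(z-z')^K$ can be removed. Two applications of Lemma \ref{Linj} then give
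$[\rho_\gamma(s'),\rho_\beta(s)]=0$. Thus the unital subalgebra $\mathcal B$ of
$\End(\mathcal H)$ generated by all $\rho_\beta(s)$ is commutative.

Next we use the identity
\begin{multline*}
Y_S(s_ks',z')=\Res_z\bigl((z-z')^kY_S(s,z)Y_S(s',z')\\
-(-z'+z)^kY_S(s',z')Y_S(s,z)\bigr)
\end{multline*}
and its counterpart in $V$. Together with (\ref{Etwice}) and the uniqueness in
(\ref{Erho}), they give
\[
\rho(s_ks')=\sum_{\beta,\gamma}v^\beta_kv^\gamma\otimes
\rho_\beta(s)\rho_\gamma(s').
\]
So $\rho:S\to V\otimes\mathcal B$ preserves all products.

The algebra $\mathcal B$ is nonzero because $\mathcal H\ne0$, and its dimension
is at most countable. Its quotient by a maximal ideal is a field of at most
countable dimension over $\C$, and hence equals $\C$. We thus have an algebra
homomorphism $\lambda:\mathcal B\to\C$, and $(1\otimes\lambda)\circ\rho$ is the
required map.
\end{proof}

\begin{thm}\label{Tmain}
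Let $V$ be a simple VOA and let $G\le\Aut(V)$ satisfy {\rm (D)}. This includes
the case where $G$ acts completely reducibly, and the case where $V$ is
self-dual of CFT type and $G$ is arbitrary. Let $\tilde V$ be a simple VOA with
a full subVOA $\tilde U$, and let $g:\tilde U\to V^G$ be an isomorphism of
VOAs. Then $g$ extends to an isomorphism of VOAs $\tilde V\to V$ if and only if
$\tilde V\cong V\circ g$ as $\tilde U$-modules.
\end{thm}
\begin{proof}
The two cases satisfy (D) by Lemma \ref{LD}. An extension of $g$ is itself a
module isomorphism $\tilde V\to V\circ g$.

Conversely, identify $\tilde U$ with $U$ by $g$, so that $\tilde V\cong V$ as
$U$-modules. Each $v\in V_m$ lies in the image of the $U$-module homomorphism
$X_{V_m}\to V$, $a\mapsto a(v)$, and $V_m$ is balanced. Hence Proposition
\ref{Phom} applies to $S=\tilde V$. The resulting homomorphism is injective
because $\tilde V$ is simple. It preserves weights, and
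$\dim\tilde V_m=\dim V_m$, so it is bijective.
\end{proof}

Let $\bar G$ be the group of all automorphisms of $V$ fixing $U$ pointwise.
Then $V^{\bar G}=U$, so the normalizer of $\bar G$ in $\Aut(V)$ is the
stabilizer of $U$. Taking $\tilde V=V$ in the theorem, we obtain (L) in the
following form.

\begin{cor}\label{CL}
Under {\rm (D)}, restriction to $V^G$ gives an exact sequence
\[
1\to\bar G\to N_{\Aut(V)}(\bar G)\to
\{g\in\Aut(V^G)\mid V\circ g\cong V\}\to1.
\]
\end{cor}

\begin{rem}\label{RCC}
To a simple unitary VOA $V$, Carpi and Codogni \cite{CC} attach a full subVOA
$PV\subset V^{\Aut(V)}$. They prove that if a simple unitary VOA $\tilde V$ has
the same partition function as $V$ in every genus, then $P\tilde V\cong PV$ and
$\tilde V\cong V$ as $PV$-modules. They conjecture that the equality
$PV=V^{\Aut(V)}$ implies that this module has a unique unitary VOA structure,
so that the partition functions determine $V$. A simple unitary VOA is
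self-dual of CFT type. So when $PV=V^{\Aut(V)}$, Theorem \ref{Tmain} with
$G=\Aut(V)$ shows that $\tilde V\cong V$ as VOAs.
\end{rem}

\subsection{Reductive groups}
In this subsection $G$ is reductive. We show that multiplicities can then be
ignored, as in \cite{Sh2}. Let $\cS_G$ be the set of isomorphism classes of the
$U$-modules $V(\chi)$.

The following lemma is a form of the Galois correspondence; compare
\cite{HMT,DM3,CGG}. We prove it by the method of \cite{HMT}, together with
\cite[Theorem 1.1]{CGG}. The latter states that a nonzero commutative rational
$G$-algebra of at most countable dimension, whose only $G$-stable ideals are
$0$ and itself, is isomorphic to the ring of regular functions $\cO(G/H)$ for a
reductive subgroup $H$.

\begin{lem}\label{LGal}
We have $\bar G=G$. Every simple subVOA $S$ of $V$ containing $U$ equals $V^H$
for a reductive subgroup $H$ of $G$.
\end{lem}
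\begin{proof}
For $p\in V'$ and $v\in V$ define $\phi_{p,v}\in\cO(G)$ by
$\phi_{p,v}(g)=\langle p,gv\rangle$. For a $U$-submodule $M$ of $V$, let
$\cA(M)$ be the span of the $\phi_{p,v}$ with $v\in M$. By (\ref{ESW}) and the
Peter--Weyl theorem, $\cA$ is an inclusion-preserving bijection onto the set of
subspaces of $\cO(G)$ stable under left translations.

Given $p,p'\in V'$ and $\ell$, Lemma \ref{Linj} provides finitely many
$p_j\in V'$ and $k_j\in\Z$ with
\begin{equation}\label{Eprod}
\langle p,v\rangle\langle p',v'\rangle=\sum_j\langle p_j,v_{k_j}v'\rangle
\qquad(v,v'\in V_{\le\ell}).
\end{equation}
Hence $\phi_{p,v}\phi_{p',v'}=\sum_j\phi_{p_j,v_{k_j}v'}$. Conversely, each
$\phi_{p,v_kv'}$ is a sum of products $\phi_{q,v}\phi_{q',v'}$. So
$\cA(M_1)\cA(M_2)=\cA(M_1\cdot M_2)$, where $M_1\cdot M_2$ is the span of the
$v_kv'$ with $v\in M_1$ and $v'\in M_2$.

An element $h\in\bar G$ commutes with the action of $U$, so it acts on
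(\ref{ESW}) through the factors $W_\chi$. Thus there is a linear form on
$\cO(G)$ sending $\phi_{p,v}$ to $\langle p,hv\rangle$. It is multiplicative by
(\ref{Eprod}), so it is evaluation at some $g\in G$. Then $h=g$.

Finally, $\cA(S)$ is a subalgebra of $\cO(G)$, and its $G$-stable ideals
correspond to the ideals of $S$. So $\cA(S)\cong\cO(G/H)$ with $H$ reductive.
After conjugating $H$, we may assume that evaluation at the identity of $G$ is
the base point of $G/H$. Then $\cA(S)=\cO(G)^H=\cA(V^H)$.
\end{proof}

\begin{cor}\label{Cclass}
Let $S$ be a simple VOA containing $U$ as a full subVOA. If $S$ is a direct sum
of $U$-modules in $\cS_G$, then there is an isomorphism $S\to V^H$ fixing $U$
pointwise, for some reductive subgroup $H$ of $G$.
\end{cor}
\begin{proof}
The $U$-module $S$ has $U$ as a direct summand, so $\Hom_U(S,V)\ne0$.
Proposition \ref{Phom} embeds $S$ in $V$, and Lemma \ref{LGal} applies.
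\end{proof}

Put
\begin{align*}
H^N&=\{g\in\Aut(U)\mid\cS_G\circ g=\cS_G\},\\
H^C&=\{g\in\Aut(U)\mid V(\chi)\circ g\cong V(\chi)\text{ for all }\chi\}.
\end{align*}
Let $\Out_c(G)$ be the group of automorphisms of $G$ fixing every irreducible
character, modulo inner automorphisms.

\begin{thm}\label{Tred}
Let $V$ and $\tilde V$ be simple VOAs with reductive automorphism groups $G$
and $\tilde G$.
\begin{enumerate}
\item[\rm (1)] An isomorphism $g:\tilde V^{\tilde G}\to V^G$ extends to an
isomorphism $\tilde V\to V$ if and only if $\cS_G\circ g=\cS_{\tilde G}$.
\item[\rm (2)] There are exact sequences
\begin{gather*}
1\to G\to N_{\Aut(V)}(G)\to H^N\to1,\\
1\to Z(G)\to C_{\Aut(V)}(G)\to H^C\to\Out_c(G).
\end{gather*}
\end{enumerate}
\end{thm}
\begin{proof}
(1) The condition is clearly necessary. If it holds, then by Corollary
\ref{Cclass} the maps $g$ and $g^{-1}$ extend to embeddings $\tilde V\to V$ and
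$V\to\tilde V$. So the weight spaces have equal dimensions, and both embeddings
are bijective.

(2) The first sequence follows from (1) and Lemma \ref{LGal}. Let $\tilde g$ be
a lift of $g\in H^N$. By (\ref{ESW}), the isotypic components of $V$ for $U$
and for $G$ are the same. Hence $g\in H^C$ if and only if $\tilde g$ preserves
each of them, that is, if and only if conjugation by $\tilde g$ fixes every
irreducible character of $G$. This defines the map $H^C\to\Out_c(G)$. Since
$\tilde g$ is unique up to $G$, an element $g$ lies in the kernel exactly when
it has a lift centralizing $G$.
\end{proof}

For $G=A^*$ finite abelian, $\Out_c(G)$ is trivial. Theorem \ref{Tred} then
gives Theorem 2.1 and Corollary 2.2 of \cite{Sh2} without their assumption on
the fusion rules.

\section{An automorphism which does not lift}
In this section we show that condition (D) cannot be omitted. Let $B$ be a
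Borel subgroup of $SL_2(\C)$.

\begin{thm}\label{Tcount}
There are simple VOAs $V^0$ and $V^1$ of CFT type, with actions of $B$ and with
a common fixed-point subVOA $U$, which are isomorphic as $U$-modules but not as
VOAs. Moreover, {\rm (L)} fails for the action of $B\times B$ on the simple VOA
$V^0\otimes V^1$.
\end{thm}

We first build two simple graded vertex algebras without Virasoro element, on
which $B$ has no invariants except the multiples of the vacuum. We then couple
them to the twisted Heisenberg--Virasoro algebra at level zero (cf.\
\cite{Bi}).

\subsection{Construction}
Let $e\in\C^2$ span the line fixed by $B$, and write $be=\delta(b)e$ for
$b\in B$. Fix a nondegenerate $SL_2(\C)$-invariant form
$\langle\cdot,\cdot\rangle$ on each $\Sym^m(\C^2)$. Put
\[
\fa_k=\Sym^{2k+1}(\C^2)\otimes\delta,\qquad\fa=\bigoplus_{k\ge0}\fa_k.
\]
For $\varepsilon\in\{0,1\}$ define a symmetric bilinear form $\kappa$ on $\fa$
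by
\begin{align*}
\kappa(\alpha,\beta)&=\langle e^2\alpha,\beta\rangle
&&(\alpha\in\fa_k,\ \beta\in\fa_{k+1}),\\
\kappa(\alpha,\beta)&=\varepsilon\langle e\alpha,e\beta\rangle
&&(\alpha,\beta\in\fa_0),
\end{align*}
with all other pairs of summands orthogonal. This form is $B$-invariant. It is
nondegenerate, because a vector whose highest nonzero component lies in $\fa_k$
pairs nontrivially with $\fa_{k+1}$. Its restriction to $\fa_0$ is zero exactly
when $\varepsilon=0$.

Consider the Lie algebra spanned by $L(m)$, $J(m)$, $\alpha(m)$
$(m\in\Z,\ \alpha\in\fa)$ and a central element $1$. Here $\alpha(m)$ is linear
in $\alpha$, and the nonzero brackets are
\begin{align*}
[L(m),L(n)]&=(m-n)L(m+n),\\
[L(m),J(n)]&=-nJ(m+n)+(m^2+m)\delta_{m+n,0},\\
[L(m),\alpha(n)]&=-n\alpha(m+n),\\
[\alpha(m),\beta(n)]&=m\kappa(\alpha,\beta)\delta_{m+n,0}.
\end{align*}
Let $\hat V$ be its vacuum module. It is induced from a vector $\vac$ killed by
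$L(m)$ for $m\ge-1$ and by $J(m)$, $\alpha(m)$ for $m\ge0$, with the central
element acting as the identity. Then $\hat V$ is a vertex algebra with Virasoro
element $\omega=L(-2)\vac$, though its weight spaces are infinite-dimensional.
It contains the vertex subalgebras
\[
C=\C[J(-1),J(-2),\dots],\qquad
\hat E=\Sym\Bigl(\bigoplus_{n>0}\fa(-n)\Bigr),\qquad
\hat A=C\otimes\hat E.
\]
Let $\mathfrak d$ and $\mathfrak v$ be the spans of the $L(m)$ with $m\ge-1$
and with $m\le-2$, respectively, and let $\cU$ denote the enveloping algebra.
Then $\hat V\cong\cU(\mathfrak v)\otimes\hat A$. The space $\hat A$ is stable
under $\mathfrak d$ and is killed by $J(m)$ for $m\ge0$. Setting all $J(-n)$
equal to zero defines a homomorphism of vertex algebras $\pi:\hat A\to\hat E$,
which commutes with $L(0)$ and $L(-1)$.

Let $E\subset\hat E$ be the space of polynomials in the $\alpha(-n)$ with
$\alpha\in\fa_k$ and $n>k$. It is the vertex subalgebra generated by the
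vectors $\alpha(-k-1)\vac$ with $\alpha\in\fa_k$. Its weight spaces are
finite-dimensional. Every $\alpha(m)$ with $m>0$ is a multiple of a mode of
such a generator. Since $\kappa$ is nondegenerate, these operators reduce any
nonzero polynomial to a nonzero constant. So $E$ is simple.

Now define
\[
A=\{x\in\hat A\mid\pi(\cU(\mathfrak d)x)\subset E\},\qquad
V^\varepsilon=\cU(\mathfrak v)A\subset\hat V.
\]
The space $A$ is stable under $\mathfrak d$ and contains $C$. By the formula
\begin{equation}\label{EL}
[L(m),x_k]=\sum_{j\ge0}\binom{m+1}{j}(L(j-1)x)_{m+k+1-j},
\end{equation}
the span of the products $x_ky$ with $x,y\in A$ is stable under $\mathfrak d$.
As $\pi$ maps this span into $E$, it lies in $A$. So $A$ is a vertex
subalgebra. Using (\ref{EL}) again, we see that $V^\varepsilon$ is stable under
all $L(m)$ and all modes of elements of $A$. Hence it is the vertex subalgebra
generated by $\omega$ and $A$.

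For $M\subset\hat A$, let $\Omega(M)$ be the set of vectors in $M$ killed by
all $L(m)$ with $m\ge1$.

\begin{lem}\label{Lfree}
Multiplication $C\otimes\Omega(A)\to A$ is bijective. The operator
$\nabla=L(-1)-J(-1)L(0)$ preserves $\Omega(A)$. The map $\pi$ restricts to a
graded linear isomorphism $\Omega(A)\to E$ which carries $\nabla$ to $L(-1)$.
\end{lem}
\begin{proof}
Write $\partial_n=\partial/\partial J(-n)$. On $\hat A$, the commutator with
$L(m)$, $m\ge1$, acts on multiplication operators from $C$ as the derivation
\[
(m^2+m)\partial_m+\sum_{n>m}nJ(m-n)\partial_n.
\]
This system is triangular with nonzero constants on the diagonal. Inverting it,
we find operators $D_m=\sum_{n\ge m}c_{mn}L(n)$ with $c_{mn}\in C$, which lower
weights by $m$ and satisfy $[D_m,J(-n)]=\delta_{m,n}$. The sums are finite on
each vector. The commutator $[D_m,D_l]$ is again a $C$-linear combination of
the $L(n)$, $n\ge1$, and it commutes with $C$. By triangularity it is zero.

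So the $D_m$ and $J(-n)$ span a Heisenberg algebra acting on $\hat A$ and on
$A$, and the common kernel of the $D_m$ is $\Omega$. By
\cite[Theorem 1.7.3]{FLM}, we have $\hat A=C\otimes\Omega(\hat A)$ and
$A=C\otimes\Omega(A)$. The first equality shows that
$\pi:\Omega(\hat A)\to\hat E$ is bijective. For $x\in\Omega(\hat A)$ we have
$\cU(\mathfrak d)x=\C[L(-1)]\C[L(0)]x$, so $x\in A$ if and only if
$\pi(x)\in E$.

Finally, let $x\in\Omega(A)$ have weight $h$. Then $L(1)L(-1)x=2hx$ and
$L(1)J(-1)x=2x$, while $L(m)$ kills $L(-1)x$ and $J(-1)x$ for $m\ge2$. Hence
$\nabla x\in\Omega(A)$, and clearly $\pi\nabla=L(-1)\pi$.
\end{proof}

Thus $V^\varepsilon\cong\cU(\mathfrak v)\otimes C\otimes E$ as graded spaces,
and $V^\varepsilon$ is a VOA of CFT type.

\begin{lem}\label{Lsimple}
The VOA $V^\varepsilon$ is simple.
\end{lem}
\begin{proof}
Let $M$ be a nonzero ideal, and let $x\in M$ be a nonzero homogeneous vector of
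least weight. Then $J(m)x=L(m)x=0$ for $m\ge1$. Filter $V^\varepsilon$ by the
number of factors from $\mathfrak v$. The associated graded space is
$\C[L(-2),L(-3),\dots]\otimes A$. For $m\ge2$, the operator $J(m)$ lowers the
filtration by one and induces
\[
-(m^2-m)\frac{\partial}{\partial L(-m)}
+\sum_{n>m}mJ(m-n)\frac{\partial}{\partial L(-n)}.
\]
If $x\notin A$, let $m$ be the largest integer such that $L(-m)$ appears in the
leading term of $x$. Then $J(m)x\ne0$, a contradiction.

Hence $x\in\Omega(A)$, and $\pi(x)\ne0$ by Lemma \ref{Lfree}. So $\pi(M\cap A)$
is a nonzero ideal of $E$, and it contains $\vac$. Therefore $M$ has a nonzero
vector of weight $0$, and $M=V^\varepsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{Tcount}}
The group $B$ acts on $\hat V$ through $\fa$, commuting with all $L(m)$ and
$J(m)$. It preserves $E$, and hence $A$ and $V^\varepsilon$. The space of
polynomials of degree $r$ in $\hat E$ is a rational $SL_2(\C)$-module tensored
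with $\delta^r$. A nonzero $B$-invariant in it would be a highest weight vector
of weight $-r$, so $r=0$. Thus $\hat E^B=\C\vac$, and
$(V^\varepsilon)^B=\cU(\mathfrak v)C$. This is the VOA $U$ generated by
$\omega$ and $J(-1)\vac$, which does not depend on $\varepsilon$.

Let $\mathfrak h$ be the Lie algebra spanned by the $L(m)$, the $J(m)$ and $1$,
and let $\mathfrak p$ be its subalgebra spanned by $\mathfrak d$, the $J(m)$
and $1$. The $\mathfrak h$-module $V^\varepsilon$ is induced from the
$\mathfrak p$-module $A=C\otimes\Omega(A)$. On $\Omega(A)$, the operators
$L(m)$ $(m\ge1)$ and $J(m)$ $(m\ge0)$ vanish, and $L(-1)=\nabla+J(-1)L(0)$. So
the commutation relations determine the $\mathfrak p$-module $A$ from the
graded space $\Omega(A)$ with the operator $\nabla$. By Lemma \ref{Lfree}, this
is the graded space $E$ with the derivation
$\alpha(-n)\mapsto n\alpha(-n-1)$, which does not involve $\kappa$. Hence
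$V^0\cong V^1$ as $U$-modules.

On the other hand, the weight one space of $V^\varepsilon$ is
$\C J(-1)\vac\oplus\fa_0(-1)\vac$. The product $x_1y$ on it is given by the
restriction of $\kappa$ to $\fa_0$, with $J(-1)\vac$ in the radical. It is zero
for $\varepsilon=0$ and nonzero for $\varepsilon=1$. So $V^0$ and $V^1$ are not
isomorphic as VOAs.

Finally, $V=V^0\otimes V^1$ is simple and $V^{B\times B}=U\otimes U$. Let $g$
be the automorphism of $U\otimes U$ exchanging the factors. Then
$V\circ g\cong V$, because $V^0\cong V^1$ as $U$-modules. A lift of $g$ would
exchange $\omega\otimes\vac$ and $\vac\otimes\omega$. It would therefore
exchange the kernels of $1\otimes L(0)$ and $L(0)\otimes1$, which are the
vertex subalgebras $V^0\otimes\vac$ and $\vac\otimes V^1$. This is impossible.
\qed

\end{document}
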